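\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathbb U}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Log}{Log}
\numberwithin{equation}{section}

\title[A sharp lower bound for Mahler measures]{A sharp lower bound for Mahler measures in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
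Let $P$ be a Laurent polynomial over $\Qb$ that is not a monomial and has no binomial factor, and let $H$ be the exponential of its normalized height. We prove that
\[
H^{-4}+H^{-1-\rho}\le1,
\]
where $\rho\ge1$ depends only on the shape of the Newton polytope. For simplices, parallelotopes and quadrilaterals we have $\rho=1$, so $H^2\ge(1+\sqrt5)/2$. This bound is attained for parallelograms, and we find all their extremal polynomials. As a consequence, an irreducible integer polynomial whose Newton polytope has dimension at least two and at most eleven vertices has Mahler measure greater than Lehmer's number, whatever its degree and its number of terms.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Mahler measure of a nonzero Laurent polynomial $P\in\C[x_1^{\pm1},\ldots,x_d^{\pm1}]$ is $M(P)=e^{m(P)}$, where
\[
m(P)=\int_{[0,1]^d}\log\bigl|P(e^{2\pi it_1},\ldots,e^{2\pi it_d})\bigr|\,\dd t_1\cdots\dd t_d .
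\]
We write $\Delta(P)$ for the Newton polytope of $P$, and call its dimension the \emph{dimension} of $P$.

A basic problem is to determine which numbers occur as $m(P)$. Guo and Tao \cite{GT1} proved Chinburg's conjecture that a nonzero rational multiple of each value $L'(\chi_{-f},1-2k)$ is the measure of a rational function over $\Q$. For $k\ge2$ they later obtained integer polynomials \cite{GT2}. The measures of rational functions are dense in $\R$, whereas those of integer polynomials are expected to leave a gap above zero. This paper concerns the size of that gap.

In one variable, the least known value of $M(P)$ above $1$ is Lehmer's number $1.17628\ldots$ \cite{Lehmer}. Measures in several variables are limits of measures in one variable \cite{Boyd,Lawton}. Lehmer's question and the searches of Boyd and Mossinghoff \cite{Boyd,BM} suggest the following statement; see also \cite[Conjecture~1]{CGL}.

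\begin{conjecture}\label{con:main}
Let $P$ be an irreducible integer Laurent polynomial of dimension at least two.
\begin{itemize}
\item[\textup{(1)}] \textup{(weak form)} $M(P)\ge1.17628\ldots$.
\item[\textup{(2)}] \textup{(strong form)} $M(P)\ge M\bigl((1+x)(1+y)(x+y)-xy\bigr)=1.25543\ldots$.
\end{itemize}
\end{conjecture}

For nonreciprocal $P$, both parts follow from Smyth's bound $M(P)\ge1.32471\ldots$ \cite{Smyth}. For general $P$, Amoroso and David \cite{AD1} bounded $m(P)$ from below by a negative power of the logarithm of the degree. Amoroso \cite{Amoroso} obtained an absolute lower bound when the degree is at most doubly exponential in the dimension. Dobrowolski, Lawton and Schinzel \cite{DLS} gave a bound that depends on the number of terms.

The question also makes sense over $\Qb\subset\C$. If $P\neq0$ has coefficients in a number field $K$, its \emph{normalized height} is
\begin{equation}\label{eq:height}
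h(P)=\sum_{v\mid\infty}d_v\,m(\sigma_vP)+\sum_{v\nmid\infty}d_v\log\|P\|_v,
\qquad d_v=\frac{[K_v:\Q_v]}{[K:\Q]}.
\end{equation}
Here $\sigma_v$ is a complex embedding inducing $v$, the absolute values $|\cdot|_v$ extend the usual ones on $\Q$, and $\|P\|_v$ is the largest absolute value of a coefficient. The height is additive on products, and $h(P)=m(P)$ for a primitive integer polynomial.

We say that $P$ is \emph{binomial-free} if it has no factor $x^u-c$ with $u\in\Z^d\setminus\{0\}$ and $c\in\Qb^\times$. Some such condition is needed for a lower bound, because $h(x-2^{1/N})\to0$. The effective Bogomolov theorems of Amoroso--David \cite{AD2} and Amoroso--Viada \cite{AV} bound the height of binomial-free polynomials from below, again with the loss of a power of the logarithm of the degree.

Our bound depends neither on the degree nor on the number of terms. For an edge $e=[u_0,u_1]$ of a polytope $\Delta$, put
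\[
\rho(e)=\max\{t:\ t(u_1-u_0)\in\Delta-\Delta\},\qquad \rho(\Delta)=\min_e\rho(e).
\]
Thus $\rho(e)\ge1$ is the length of the longest chord of $\Delta$ parallel to $e$, divided by the length of $e$.

\begin{theorem}\label{thm:main}
Let $P\in\Qb[x_1^{\pm1},\ldots,x_d^{\pm1}]$ be binomial-free and not a monomial. Put $H=e^{h(P)}$ and $\rho=\rho(\Delta(P))$. Then
\begin{equation}\label{eq:main}
H^{-4}+H^{-1-\rho}\le1 .
\end{equation}
If $\Delta(P)$ has $V$ vertices, then $\rho\le V/3$. If it is a simplex, a parallelotope or a quadrilateral, then $\rho=1$ and
\begin{equation}\label{eq:golden}
h(P)\ge\tfrac12\log\varphi=0.24060\ldots,\qquad\varphi=\frac{1+\sqrt5}2 .
\end{equation}
\end{theorem}

In particular, \eqref{eq:golden} holds for every irreducible hypersurface of $\mathbb P^d$ or $(\mathbb P^1)^d$ that avoids the torus-fixed points and is not a translate of a subtorus. The constant in \eqref{eq:golden} cannot be improved.

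\begin{theorem}\label{thm:equality}
Let $P\in\Qb[x^{\pm1},y^{\pm1}]$ be binomial-free, and suppose that $\Delta(P)$ is a parallelogram. Then $h(P)=\frac12\log\varphi$ if and only if, up to a scalar and a monomial factor,
\[
P=1+XY+\varphi(X+Y),
\]
where $X$ and $Y$ are roots of unity times monomials with linearly independent exponents.
\end{theorem}

Over $\Z$, inequality \eqref{eq:main} proves the weak form of Conjecture~\ref{con:main} when $\rho\le7/2$, and the strong form when $\rho\le5/4$. In terms of the number of vertices it gives the following.

\begin{corollary}\label{cor:integer}
Set $\lambda_5=1.272$, $\lambda_7=1.220$, $\lambda_9=1.198$ and $\lambda_{11}=1.181$, and let $k\in\{5,7,9,11\}$.
\begin{itemize}
\item[\textup{(1)}] If $P$ is an irreducible integer Laurent polynomial of dimension at least two and $\Delta(P)$ has at most $k$ vertices, then $M(P)>\lambda_k$.
\item[\textup{(2)}] The polynomials in $\Z[x]$ with at most $k$ nonzero terms have only finitely many distinct Mahler measures in $[1,\lambda_k]$.
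\end{itemize}
\end{corollary}

These results fall short of the full conjecture. The bound for $H$ in \eqref{eq:main} tends to $1$ as $\rho\to\infty$, and for a general hexagon it is $1.2207\ldots$ rather than $1.2554\ldots$. They also do not settle Lehmer's problem in one variable.

The proof of Theorem~\ref{thm:main} applies the product formula to the resultant of $P$ and one of its edge polynomials. Choose coordinates $(x,y)$, with $y=(y_1,\ldots,y_{d-1})$, in which that edge polynomial is $A(x)=a_0+\cdots+a_nx^n$ and $P$ has degree $D=\rho n$ in $x$. The main step is the estimate
\[
M\bigl(\operatorname{Res}_x(A,P)\bigr)\le M(P)^{D+n}\left(1-\frac{|a_0a_n|^2}{M(P)^4}\right)^{n}.
\]
To prove it, we average $\log|P|$ over $y$. This produces a zero-free function $O$ on the unit disk whose modulus dominates $|A|$ on the circle. From $A$ and $O$ we build a self-map $f$ of the disk whose argument increases along the circle. Such a map factors as $f=B\circ g$, with $B$ a finite Blaschke product and $g$ univalent. An inequality of the type introduced by Nehari \cite{Nehari} shows that $g$ can only lower the quantity to be estimated, and one step of the Schur--Cohn recursion handles $B$. The passage from this estimate to heights follows the pattern of Schinzel's theorem on totally real numbers \cite{Schinzel}, which is a special case of \eqref{eq:golden}.

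Section~\ref{sec:local} proves the resultant estimate. Section~\ref{sec:global} deduces the two theorems and the corollary. Section~\ref{sec:examples} compares the bounds with the smallest known measures.

\section{A conformal inequality for resultants}\label{sec:local}

Let $\U$ be the open unit disk. For $w=(w_1,\ldots,w_n)\in\U^n$, write
\[
\Pi(w)=\prod_{i,j=1}^n|1-w_i\overline{w_j}|.
\]
The first two lemmas are classical in nature. We prove them in the form that we need.

\begin{lemma}\label{lem:schur}
Let $w\in\U^n$ and $\beta=\prod_j(-w_j)$. Then $\Pi(w)\le(1-|\beta|^2)^n$. If equality holds, then $\prod_j(x-w_j)=x^n+\beta$.
\end{lemma}

\begin{proof}
Put $p=\prod_j(x-w_j)$ and $q=\prod_j(1-\overline{w_j}x)$. Then
\[
p-\beta q=(1-|\beta|^2)\,xp_1
\]
with $p_1$ monic of degree $n-1$. Since $|p|=|q|$ on the unit circle, Rouch\'e's theorem places the roots $w'_1,\ldots,w'_{n-1}$ of $p_1$ in $\U$. Let $q_1=\prod_i(1-\overline{w'_i}x)$. Reversing and conjugating the coefficients gives $q-\bar\beta p=(1-|\beta|^2)q_1$. Hence
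\[
p=xp_1+\beta q_1,\qquad q=q_1+\bar\beta xp_1 .
\]
It follows that $q(w_j)=(1-|\beta|^2)q_1(w_j)$ and $q(w'_i)=q_1(w'_i)$. Therefore
\[
\frac{\Pi(w)}{(1-|\beta|^2)^n}=\prod_j|q_1(w_j)|=\prod_i|q(w'_i)|=\Pi(w').
\]
Finally, $\log\Pi(w')=-\sum_{k\ge1}k^{-1}\bigl|\sum_i(w'_i)^k\bigr|^2\le0$. Equality forces all $w'_i$ to vanish, and then $p=x^n+\beta$.
\end{proof}

For a univalent map $g:\U\to\U$, define the continuous symmetric kernel
\[
K_g(x,z)=\log\left|\frac{g(x)-g(z)}{x-z}\right|
+\log\left|\frac{1-g(x)\overline{g(z)}}{1-x\bar z}\right| ,
\]
where the first quotient means $g'(x)$ when $x=z$.

\begin{lemma}\label{lem:nehari}
Let $z_1,\ldots,z_N\in\U$, and let $t_1,\ldots,t_N$ be real numbers with sum zero. Then
\[
\sum_{i,j}t_it_jK_g(z_i,z_j)\ge0 .
\]
\end{lemma}

\begin{proof}
By replacing $g(x)$ with $g(rx)$ and letting $r\uparrow1$, we may assume that $g$ is univalent near $\overline\U$ and maps $\overline\U$ into $\U$. Put $w_i=g(z_i)$ and
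\[
u_0(x)=-\sum_it_i\log|(x-z_i)(1-\overline{z_i}x)|,\qquad
u(x)=-\sum_it_i\log|(x-w_i)(1-\overline{w_i}x)| .
\]
For $a\in\U$, the outer normal derivative of $\log|(x-a)(1-\bar ax)|$ on the unit circle equals $1$. Since $\sum t_i=0$, we have $\partial_\nu u_0=\partial_\nu u=0$ there.

The function $\eta=u_0-u\circ g=\sum_it_iK_g(\cdot,z_i)$ is harmonic near $\overline\U$, and the Laplacian of $u_0$ in $\U$ is $-2\pi\sum_it_i\delta_{z_i}$. On the circle, $\partial_\nu\eta=-\partial_\nu(u\circ g)$. Green's formula therefore gives
\begin{align*}
2\pi\sum_jt_j\eta(z_j)=\int_{\partial\U}u_0\,\partial_\nu\eta
&=\int_{\partial\U}\eta\,\partial_\nu\eta-\int_{\partial\U}(u\circ g)\,\partial_\nu(u\circ g)\\
&=\int_\U|\nabla\eta|^2+\int_{\U\setminus g(\U)}|\nabla u|^2\ge0 .
\end{align*}
In the last equality we used that $u$ is harmonic on $\U\setminus g(\U)$ and that $\partial_\nu u=0$ on $\partial\U$.
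\end{proof}

We now combine the two lemmas.

\begin{lemma}\label{lem:welding}
Let $1\le n\le D$ be integers and let $\mu>0$. Let $z_1,\ldots,z_n\in\U\setminus\{0\}$, and put $z_{n+1}=\cdots=z_D=0$. Let $G$ be holomorphic and zero-free near $\overline\U$, with $G(0)=1$. Suppose that
\begin{equation}\label{eq:hyp}
\re\frac{xG'(x)}{G(x)}<\frac D2,\qquad
\mu\prod_{j=1}^n|1-\overline{z_j}x|<|G(x)|\qquad(|x|=1).
\end{equation}
Then the function
\[
f(x)=\frac{\mu^2}{G(x)^2}\prod_{j=1}^D(x-z_j)(1-\overline{z_j}x)
\]
equals $B\circ g$ on $\U$, where $B$ is a Blaschke product of degree $D$ and $g:\U\to\U$ is univalent, with $g(0)=0$ and $c=g'(0)\in(0,1]$. Moreover,
\begin{equation}\label{eq:conformal}
\mu^D\prod_{j=1}^n|G(z_j)|\le c^{D^2/2}\Bigl(1-\mu^4\prod_{j=1}^n|z_j|^2\Bigr)^n .
\end{equation}
\end{lemma}

\begin{proof}
On the unit circle, $(x-z)(1-\bar zx)=x|1-\bar zx|^2$. So \eqref{eq:hyp} gives
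\[
0<|f(e^{i\theta})|<1,\qquad
\frac{\dd}{\dd\theta}\arg f(e^{i\theta})=D-2\re\frac{e^{i\theta}G'(e^{i\theta})}{G(e^{i\theta})}>0 .
\]
Extend $f$ from $\overline\U$ to $S=\{|x|<2\}$ by
\[
\hat f(te^{i\theta})=|f(e^{i\theta})|^{1-t}f(e^{i\theta})\qquad(1\le t<2).
\]
The map $\hat f:S\to\U$ is continuous and proper. On the annulus $1\le t<2$, its modulus has positive derivative in $t$, while its argument is independent of $t$ and has positive derivative in $\theta$. Hence its Jacobian is positive there. Also $f'\ne0$ on the unit circle, so the two sides of the circle are mapped locally to opposite sides of the image arc. Thus $\hat f$ is a local homeomorphism at every point of $S\setminus\U$.

Use $\hat f$ as a chart near these points, and keep the usual complex structure on $\U$. This makes $S$ a simply connected Riemann surface on which $\hat f$ is holomorphic, bounded and nonconstant. By the uniformization theorem, there is an isomorphism $\hat g:S\to\U$ with $\hat g(0)=0$ and $\hat g'(0)>0$. The map $B=\hat f\circ\hat g^{-1}$ is a proper holomorphic self-map of $\U$, so it is a finite Blaschke product. Let $g=\hat g|_\U$. Then $c\le1$ by Schwarz's lemma, and the zeros of $B$, with multiplicity, are the points $w_j=g(z_j)$ for $1\le j\le D$.

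Taking logarithms in $|f|=\prod_j|g-w_j|/|1-\overline{w_j}g|$ gives, for all $x\in\U$,
\begin{equation}\label{eq:row}
\sum_{j=1}^DK_g(x,z_j)=2\log\mu-2\log|G(x)|+2\sum_{j=1}^n\log|1-\overline{w_j}g(x)| .
\end{equation}
At $x=0$ this sum is $2\log\mu$, and $K_g(0,0)=\log c$. Apply Lemma~\ref{lem:nehari} with weight $1$ at each of $z_1,\ldots,z_D$ and weight $-D$ at $0$. By \eqref{eq:row}, the result is
\[
2D\log\mu-2\sum_{j=1}^n\log|G(z_j)|+2\log\Pi(w_1,\ldots,w_n)-4D\log\mu+D^2\log c\ge0 .
\]
So the left side of \eqref{eq:conformal} is at most $c^{D^2/2}\,\Pi(w_1,\ldots,w_n)$. Comparing the coefficients of $x^{D-n}$ in $f=B\circ g$, we find
\[
\mu^2\prod_{j=1}^n|z_j|=c^{D-n}\prod_{j=1}^n|w_j|\le\prod_{j=1}^n|w_j| .
\]
Lemma~\ref{lem:schur} now gives \eqref{eq:conformal}.
\end{proof}

To apply the lemma to polynomials, we reflect their roots into the disk. For $\xi\in\C$, let $\tilde\xi=\xi$ if $|\xi|\le1$, and $\tilde\xi=1/\bar\xi$ otherwise. For a nonzero $Q\in\C[x]$ of degree at most $D$, put
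\[
Q^\sharp(x)=M(Q)\prod_{Q(\xi)=0}\bigl(1-\overline{\tilde\xi}\,x\bigr),
\]
with the roots counted with multiplicity. On $\U$, the function $\log|Q^\sharp|$ is the Poisson integral of $\log|Q|$. Factor by factor, one checks that
\begin{align}
|Q(\alpha)|&\le\max\{1,|\alpha|\}^D\,|Q^\sharp(\tilde\alpha)|&&(\alpha\in\C),\label{eq:reflect}\\
|Q^\sharp(sz)|&\ge s^D|Q^\sharp(z)|&&(|z|\le1,\ 0<s<1).\label{eq:radial}
\end{align}
The first inequality uses $|a-b|\le|1-\bar ba|$ for $a,b\in\overline\U$. The second uses $|s^{-1}-a|\ge|1-a|$ for $a\in\overline\U$.

We also need a standard consequence of Jensen's formula. If $a$ is the coefficient of a Laurent polynomial $Q$ at a vertex of $\Delta(Q)$, then
\begin{equation}\label{eq:vertex}
M(Q)\ge|a| .
\end{equation}

\begin{proposition}\label{prop:resultant}
Let $P=\sum_{j\in\Z^{d-1}}P_j(x)y^j$, where the $P_j\in\C[x]$ have degree at most $D$. Suppose that $0$ is a vertex of the convex hull of $\{j:P_j\ne0\}$, and that $P_0=x^pA$ with
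\[
A=a_0+\cdots+a_nx^n=a_n\prod_{i=1}^n(x-\alpha_i),\qquad n\ge1,\quad a_0a_n\ne0 .
\]
Suppose that $R(y)=a_n^D\prod_iP(\alpha_i,y)$ is nonzero. Then
\begin{equation}\label{eq:resultant}
M(R)\le M(P)^{D+n}\left(1-\frac{|a_0a_n|^2}{M(P)^4}\right)^n .
\end{equation}
If equality holds, then $M(A)=M(P)$. If in addition all $\alpha_i$ lie in $\U$, then $A=a_0+a_nx^n$.
\end{proposition}

\begin{proof}
Write $Q_y=P(\cdot,y)$, which is nonzero for almost every $y$ in the unit torus. Let $\dd y$ denote Haar probability measure on that torus. Define a zero-free holomorphic function $O$ on $\U$ by
\[
\log O(x)=m(P)+\int\sum_{Q_y(\xi)=0}\Log\bigl(1-\overline{\tilde\xi}\,x\bigr)\,\dd y .
\]
Then $O(0)=M(P)$ and $\log|O|=\int\log|Q_y^\sharp|\,\dd y$. Since $\re\bigl(-a/(1-a)\bigr)\le|a|/(1+|a|)$ for $a\in\U$, we have
\begin{equation}\label{eq:star}
\re\frac{xO'(x)}{O(x)}\le\frac{D|x|}{1+|x|}<\frac D2\qquad(x\in\U).
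\end{equation}
By Fubini's theorem, $\log|O|$ is the Poisson integral of $x\mapsto m(P(x,\cdot))$. By \eqref{eq:vertex}, this function is at least $\log|A(x)|$ on the unit circle. Hence
\begin{equation}\label{eq:dominate}
|A^\sharp|\le|O|\quad\text{on }\U .
\end{equation}

Inequality \eqref{eq:reflect} gives
\begin{equation}\label{eq:pointwise}
|R(y)|\le M(A)^D\prod_i|Q_y^\sharp(\tilde\alpha_i)| .
\end{equation}
Let $0<r<1$. Using \eqref{eq:radial} with $s=r^2$ and integrating the logarithm over $y$, we obtain
\[
M(R)\le r^{-2nD}M(A)^D\prod_i|O(r^2\tilde\alpha_i)| .
\]
By \eqref{eq:star} and \eqref{eq:dominate}, Lemma~\ref{lem:welding} applies to
\[
G(x)=\frac{O(rx)}{M(P)},\qquad z_i=r\tilde\alpha_i,\qquad\mu=\frac{rM(A)}{M(P)} .
\]
Denote the resulting objects by $f_r$, $B_r$, $g_r$ and $c_r$. Since $M(A)^2\prod_i|\tilde\alpha_i|=|a_0a_n|$, inequality \eqref{eq:conformal} yields
\begin{equation}\label{eq:with-r}
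M(R)\le r^{-(2n+1)D}\,c_r^{D^2/2}\,M(P)^{D+n}\left(1-r^{2n+4}\frac{|a_0a_n|^2}{M(P)^4}\right)^n .
\end{equation}
As $c_r\le1$, letting $r\uparrow1$ proves \eqref{eq:resultant}.

Suppose that equality holds. Then \eqref{eq:with-r} forces $c_r\to1$. By Montel's theorem and Schwarz's lemma, $g_r$ tends locally uniformly to the identity. Along a sequence $r\uparrow1$, the $B_r$ converge locally uniformly to a finite Blaschke product, possibly a unimodular constant. That limit is
\[
\lim f_r=x^{D-n}\left(\frac{A^\sharp}{O}\right)^2\prod_i\frac{x-\tilde\alpha_i}{1-\overline{\tilde\alpha_i}\,x},
\]
in which a factor with $|\tilde\alpha_i|=1$ is a unimodular constant. Thus $(A^\sharp/O)^2$ is a quotient of finite Blaschke products with no zero or pole in $\U$. It is therefore a unimodular constant. So $O=A^\sharp$, and $M(A)=M(P)$.

If moreover all $\alpha_i\in\U$, then $M(P)=|a_n|$ and $|a_0a_n|/M(P)^2=\prod_i|\alpha_i|$. Integrating the logarithm of \eqref{eq:pointwise} gives
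\[
M(R)\le M(P)^{D+n}\,\Pi(\alpha_1,\ldots,\alpha_n).
\]
So equality holds in Lemma~\ref{lem:schur}, and $A$ is a binomial.
\end{proof}

\section{Heights and Newton polytopes}\label{sec:global}

By \eqref{eq:vertex} and the product formula, every nonzero Laurent polynomial over $\Qb$ has nonnegative height.

We shall change coordinates by applying an injective homomorphism $\Z^d\to\Z^d$ to the exponents of $P$. This pulls $P$ back by an isogeny of the torus, so it preserves each term in \eqref{eq:height}. It also preserves the property of being binomial-free, since an isogeny maps a translate of a subtorus onto a translate of a subtorus of the same dimension.

We first estimate $\rho$. For this we use Go\l\k{a}b's theorem \cite{Golab}: in any normed plane, the boundary of the unit ball has length at least $6$.

\begin{lemma}\label{lem:rho}
Let $\Delta$ be a polytope of dimension at least two with $V$ vertices. Then $\rho(\Delta)\le V/3$. If $\Delta$ is a simplex, a parallelotope or a quadrilateral, then $\rho(\Delta)=1$.
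\end{lemma}

\begin{proof}
Suppose first that $\Delta$ is a polygon, and use the norm whose unit ball is $\Delta-\Delta$. An edge $e$ has length $1/\rho(e)$. Perimeter is additive under Minkowski sums, so $\Delta$ has half the perimeter of the unit ball. Its perimeter is thus at least $3$, and some edge has length at least $3/V$.

In general, choose a linear map $\pi$ to $\R^2$ that sends no three vertices of $\Delta$ to collinear points. No face of dimension at least two is then mapped into a line. Hence each edge of $\pi(\Delta)$ is the image of an edge $e$ of $\Delta$. The definition gives $\rho(e)\le\rho(\pi(e))$, and $\pi(\Delta)$ has at most $V$ vertices. This proves the first assertion.

We have $\rho(e)=1$ whenever a linear form that is nonconstant on $\Delta$ attains its minimum and its maximum at the two endpoints of $e$. Such a form exists for every edge of a simplex or a parallelotope. In a quadrilateral, it exists for any edge whose two adjacent angles have sum at most $\pi$. At least one of any two opposite edges has this property.
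\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A polynomial of dimension one has a binomial factor, so $\Delta=\Delta(P)$ has dimension at least two. In view of Lemma~\ref{lem:rho}, it suffices to prove \eqref{eq:main}; for $\rho=1$ it reads $H^2\ge\varphi$.

Choose an edge $e=[u_0,u_1]$ with $\rho(e)=\rho$. The point $\rho(u_1-u_0)$ lies on a facet of the lattice polytope $\Delta-\Delta$. Hence there is an integral linear form $\ell_1$ such that
\[
n:=\ell_1(u_1-u_0)>0,\qquad D:=\max_\Delta\ell_1-\min_\Delta\ell_1=\rho n .
\]
Choose independent integral linear forms $\ell_2,\ldots,\ell_d$ that vanish on $u_1-u_0$. Apply $(\ell_1,\ldots,\ell_d)$ to the exponents of $P$, and multiply by a suitable monomial. Since $e$ is a face of $\Delta$, the new polynomial has the form required in Proposition~\ref{prop:resultant}, and $x^pA$ is the sum of its terms on $e$. We still call it $P$. It has no factor $x-\alpha_i$, so $R\neq0$.

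Let $K$ be a number field containing the coefficients of $P$. The Laurent polynomial $R$ is the Sylvester determinant of $A$ and $P$ with respect to $x$, taken with the degrees $n$ and $D$. It therefore has coefficients in $K$, and
\begin{equation}\label{eq:finite}
\|R\|_v\le\|A\|_v^D\,\|P\|_v^n\le\|P\|_v^{D+n}\qquad(v\nmid\infty).
\end{equation}
Put
\[
\tau_v=\begin{cases}
m(\sigma_vP)-\frac12\log|a_0a_n|_v,&v\mid\infty,\\[2pt]
\log\|P\|_v-\frac12\log|a_0a_n|_v,&v\nmid\infty.
\end{cases}
\]
The product formula gives $\sum_vd_v\tau_v=h(P)$. At finite places $\tau_v\ge0$. At infinite places $\tau_v\ge0$ by \eqref{eq:vertex}, and then $\tau_v>0$ by \eqref{eq:resultant}.

The function $\psi(\tau)=\log(1-e^{-4\tau})$ is strictly increasing and strictly concave on $(0,\infty)$, and $\sum_{v\mid\infty}d_v=1$. Summing the logarithms of \eqref{eq:resultant} and \eqref{eq:finite} over all places, we obtain
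\begin{equation}\label{eq:chain}
\begin{aligned}
0\le h(R)&\le(D+n)h(P)+n\sum_{v\mid\infty}d_v\psi(\tau_v)\\
&\le(D+n)h(P)+n\,\psi\Bigl(\sum_{v\mid\infty}d_v\tau_v\Bigr)
\le(D+n)h(P)+n\,\psi(h(P)).
\end{aligned}
\end{equation}
Dividing by $n$ and exponentiating gives $1\le H^{1+\rho}(1-H^{-4})$, which is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
For real $t$ and $|X|=1$, we have $|1+tX|=|X+t|$. Jensen's formula in $Y$ therefore gives
\begin{equation}\label{eq:real-t}
m\bigl(1+XY+t(X+Y)\bigr)=\log\max\{1,|t|\}\qquad(t\in\R).
\end{equation}
Since $\varphi$ is a unit with conjugate $-1/\varphi$, the stated polynomials have height $\frac12\log\varphi$.

Conversely, suppose that $h(P)=\frac12\log\varphi$. After a change of exponents we may assume that $\Delta(P)=[0,n]^2$. Write $P=\sum_{j=0}^nP_j(x)y^j$. Every irreducible factor of $P$ is binomial-free and has a rectangle as its Newton polygon. So \eqref{eq:golden} and the additivity of $h$ show that $P$ is irreducible.

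For each of the four edges, \eqref{eq:chain} holds with $D=n$, and all its inequalities are equalities. Thus, for each edge,
\begin{itemize}
\item[(a)] $h(R)=0$;
\item[(b)] equality holds in \eqref{eq:resultant} at every infinite place;
\item[(c)] $\tau_v=\frac12\log\varphi$ at every infinite place, and $\tau_v=0$ at every finite place.
\end{itemize}

We first show that only the four vertex terms occur in $P$. Let $C\subset(\C^\times)^2$ be the curve $P=0$. By (b) and Proposition~\ref{prop:resultant}, $m(P)=m(P_0)$. Jensen's formula in $y$ then shows that $C$ has no point with $|x|=1$ and $|y|<1$. Indeed, such a root would persist for nearby $x$ and would make $m(P)-m(P_0)$ positive. Applying this to all four edges, we find that $\log|x|$ and $\log|y|$ have the same zero set on $C$.

These two functions are nonconstant and harmonic on the normalization of $C$, which is connected. Away from finitely many points, their common zero set consists of smooth arcs. By the maximum principle, both functions change sign across each arc. Hence their product has constant sign off the zero set. Replacing $y$ by $1/y$ if necessary, we may assume that
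\begin{equation}\label{eq:same-side}
|x|<1\iff|y|<1\qquad\text{on }C .
\end{equation}

Let $\alpha$ be a root of $P_0$, and recall that $P(\alpha,\cdot)\ne0$. For every $x\ne\alpha$ close to $\alpha$, the polynomial $P(x,\cdot)$ has a small nonzero root. So \eqref{eq:same-side} gives $|\alpha|<1$. The last assertion of Proposition~\ref{prop:resultant} now shows that $P_0$ is a binomial. Condition \eqref{eq:same-side} is preserved by exchanging $x$ and $y$, and by inverting both. Hence all four edge polynomials are binomials.

By (a) and Kronecker's theorem, every nonzero root of $P(\alpha,\cdot)$ is a root of unity. By \eqref{eq:same-side}, there is no such root. Moreover $P_n(\alpha)\ne0$, since otherwise $C$ would have points with $x$ close to $\alpha$ and $y$ large. Therefore $P(\alpha,y)=P_n(\alpha)y^n$.

The binomial $P_0$ has $n$ distinct roots, so each $P_j$ with $0<j<n$ is a constant multiple of $P_0$. Since the edge polynomial $P(0,y)$ is a binomial, we have $P_j(0)=0$, and hence $P_j=0$. Thus
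\[
P=a+bX+cY+eXY,\qquad X=x^n,\quad Y=y^n .
\]

By (c), the four coefficients have the same absolute value at each finite place. At each infinite place, (c) gives
\[
|ab|_v=|ce|_v=|ac|_v=|be|_v=M(\sigma_vP)^2/\varphi ,
\]
while (b) gives $M(\sigma_vP)=\max\{|a|_v,|b|_v\}$. Hence $|a|_v=|e|_v$, $|b|_v=|c|_v$ and $|b/a|_v=\varphi^{\pm1}$. By Kronecker's theorem, $e/a$ and $c/b$ are roots of unity. After multiplying $X$ and $Y$ by roots of unity, we have
\[
P=a\bigl(1+XY+t(X+Y)\bigr),\qquad|t|=\varphi^{\pm1}.
\]
On $C$, the condition $|X|=1$ implies $|Y|=1$. Thus $|1+tX|=|X+t|$ on the unit circle, and $t$ is real. Changing the signs of $X$ and $Y$ replaces $t$ by $-t$. Inverting $Y$ replaces $t$ by $1/t$, up to a scalar and a monomial factor. We may therefore take $t=\varphi$.
\end{proof}

For the corollary we use three known results.
\begin{itemize}
\item Lawton \cite{Lawton}: let $F\neq0$ be a Laurent polynomial in $s$ variables, and let $b_j\in\Z^s$ be a sequence that meets each rational linear hyperplane only finitely often. Then $m(F(x^{b_j}))\to m(F)$, where $x^{b}=(x^{b^{(1)}},\ldots,x^{b^{(s)}})$.
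\item Smyth \cite{Smyth}: if $f\in\Z[x]$ satisfies $f(0)\ne0$ and $f(x)\ne\pm x^{\deg f}f(1/x)$, then $M(f)\ge1.32471\ldots$.
\item Dobrowolski and Smyth \cite{DS}: if $f$ has $k\ge2$ nonzero terms, then its coefficients have absolute value at most $2^{k-2}M(f)$.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:integer}]
(1) The irreducible factors of $P$ over $\Qb$ are Galois conjugate, so they have the same Newton polytope up to translation. That polytope has dimension at least two. Hence $P$ is binomial-free. It is also primitive, so $H=M(P)$.

Let $V$ be the number of vertices. If $V$ is odd, the support of $P$ is not centrally symmetric. The same then holds for $P(x^b)$ when $b$ avoids finitely many hyperplanes. The theorems of Smyth and Lawton give $M(P)>1.324$.

If $V$ is even, then $V\le k-1$. By Lemma~\ref{lem:rho}, $\rho$ is at most $1$, $2$, $8/3$ or $10/3$ for $k=5$, $7$, $9$ or $11$, respectively. In each case $\lambda_k^{-4}+\lambda_k^{-1-\rho}>1$, so \eqref{eq:main} gives $M(P)>\lambda_k$.

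(2) Suppose that $f_1,f_2,\ldots$ have at most $k$ terms and pairwise distinct measures in $[1,\lambda_k]$. Their coefficients are bounded. After passing to a subsequence, they share one list of coefficients and differ only in their exponent vectors.

Let $W$ be a rational subspace of least dimension that contains infinitely many of these vectors, and discard the others. A basis of the lattice of integer points of $W$ gives an integer Laurent polynomial $F$ with at most $k$ terms such that $f_j=F(x^{b_j})$. By the minimality of $W$, Lawton's theorem applies, and $M(F)\le\lambda_k$.

A factor of $F$ of dimension at most one keeps its measure under the substitution $x^{b_j}$ for all large $j$. As the measures of the $f_j$ are distinct, $F$ has an irreducible factor $P$ of dimension at least two. Its Newton polytope is a Minkowski summand of $\Delta(F)$, so it has at most $k$ vertices. Part (1) gives $M(F)\ge M(P)>\lambda_k$, a contradiction.
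\end{proof}

\section{Explicit examples}\label{sec:examples}

\subsection{Curves of bidegree $(1,1)$}

\begin{example}
Let $t\ne0,\pm1$ be a totally real algebraic number, and let $P=1+xy+t(x+y)$. This polynomial is irreducible. By \eqref{eq:real-t}, its normalized height is the absolute logarithmic Weil height $h(t)$. In this case \eqref{eq:golden} is Schinzel's bound $h(t)\ge\frac12\log\varphi$ \cite{Schinzel}.

For the edge $A=1+tx$, the resultant is $R=(t^2-1)y$. At every real embedding, both sides of \eqref{eq:resultant} equal $|t^2-1|$. So Proposition~\ref{prop:resultant} is sharp when $D=n=1$, for every value of $|a_0a_n|/M(P)^2$ in $(0,1)$. The substitution $x\mapsto x^n$ gives the same conclusion for all $D=n$.
\end{example}

\subsection{The two smallest known measures in dimension two}

The two smallest values found in \cite{BM} are
\begin{align*}
M(x+x^{-1}+y+y^{-1}+1)&=1.28573\ldots,\\
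M\bigl((1+x)(1+y)(x+y)-xy\bigr)&=1.25543\ldots.
\end{align*}
The first polynomial has a parallelogram as its Newton polygon, so $\rho=1$. The second has an affinely regular hexagon, so $\rho=2$. For $\rho=2$, inequality \eqref{eq:main} reads $H^4\ge H+1$. Table~\ref{tab:bounds} compares these measures with the lower bounds, which hold in every degree.

\begin{table}[htbp]
\caption{Lower bounds and examples.}\label{tab:bounds}
\centering
$\begin{array}{|c|c|c|}\hline
\rho&\text{bound for $H$ from \eqref{eq:main}}&\text{example over }\Z\\ \hline
1&1.2720\ldots&1.2857\ldots\\ \hline
2&1.2207\ldots&1.2554\ldots\\ \hline
\end{array}$
\end{table}

\begin{example}
The bounds also restrict the multipliers in Chinburg's conjecture. At conductor $3$ we have Smyth's identity $m(1+x+y)=L'(\chi_{-3},-1)=0.32306\ldots$; see \cite{Boyd}. Suppose that $m(P)=rL'(\chi_{-3},-1)$, where $P$ is an irreducible integer polynomial of dimension at least two. If $\Delta(P)$ has at most eleven vertices, Corollary~\ref{cor:integer} gives $r>1/2$. If it has at most five vertices, then $r>0.744$.
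\end{example}

\end{document}
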